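# Endpoint regularity for planar Mumford–Shah minimizers by a maximum principle for the curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the crack of a planar Mumford–Shah minimizer is $C^{2,1/3}$ up to a loose end and has zero curvature there. The proof also covers critical points. Léger's formula and the Neumann condition give an integral equation for the crack alone. Its derivative is a nonlocal equation for the curvature whose linear part has a positive kernel. One comparison with the barrier $t^{1/3}+\delta t^{-4/3}$ then gives the decay of the curvature.

## 1. Results

Identify $\mathbb R^2$ with $\mathbb C$. A *minimizer* in $\Omega$ is a function $u\in SBV(\Omega)$ whose energy $\int_\Omega|\nabla u|^2+\mathcal H^1(S_u)$ is finite and cannot be lowered by a compactly supported modification.

**Theorem 1.** *There is a universal $\varepsilon_*>0$ with the following property. Let $u$ be a minimizer in $B_r(x_0)$, and suppose $S_u$ is within Hausdorff distance $\varepsilon_*r$ of the horizontal radius $[x_0,x_0+r]$. Then there are $y_0\in B_{r/16}(x_0)$ and $\psi\in C^{2,1/3}([0,r/4])$, with $|\psi|\le r/8$ and $\psi(0)=\psi''(0)=0$, such that*
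$$S_u\cap B_{r/4}(y_0)=\{y_0+(x,\psi(x)):0<x\le r/4\}\cap B_{r/4}(y_0).$$

The core of the proof is a statement about critical points. Let $K=\gamma([0,L))\subset B_1$ be an arc from $\gamma(0)=0$ to $\partial B_1$, parametrized by arclength and smooth on $(0,L)$. Write $\tau=\gamma'=e^{i\theta}$, and let $k=\theta'$ be the curvature. We call $(u,K)$ a *critical point* if:

- $E:=\int_{B_1\setminus K}|\nabla u|^2+\mathcal H^1(K)$ is finite;
- $u$ is harmonic in $B_1\setminus K$, with zero normal derivative on both sides of $K\setminus\{0\}$, and hence smooth up to each side;
- for every $\eta\in C_c^1(B_1;\mathbb R^2)$,
$$\int_{B_1\setminus K}\big(|\nabla u|^2\operatorname{div}\eta-2\nabla u\cdot D\eta\,\nabla u\big)+\int_K\tau\cdot D\eta\,\tau\,d\mathcal H^1=0.\tag{1}$$

Note that $E\ge L\ge1$.

**Theorem 2.** *There are universal $\varepsilon,C>0$ such that every critical point with*
$$|k(t)|\le\varepsilon/t\qquad(0<t<L)\tag{2}$$
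*satisfies*
$$|k(t)|\le CE^{4/3}\,t^{1/3}.$$
*Moreover $k\in C^{1/3}([0,2/3])$, with norm bounded in terms of $E$ only.*

For an arc $\{re^{i\alpha(r)}\}$ in polar form,
$$k=\frac{2\alpha'+r\alpha''+r^2\alpha'^3}{(1+r^2\alpha'^2)^{3/2}}.\tag{3}$$
So (2) follows from the hypothesis of [DFG, Theorem 2.1] that $\sup(r|\alpha'|+r^2|\alpha''|)$ is small.

### Previous results

David [D2, Theorem 69.29], building on [B, BD], showed that the crack in Theorem 1 is a single arc, smooth away from its tip. His result allows the arc to spiral infinitely often. Andersson and Mikayelyan [AM] excluded this for minimizers with connected crack, and showed that the curvature vanishes at the tip.

De Lellis, Focardi and Ghinassi proved Theorem 1 with an unspecified Hölder exponent [DFG, Theorems 1.1 and 1.2], and treated critical points [DFG, Theorem 2.1]. Their proof is the simplest I know of. It is extended to functionals with a fidelity term in [DF, Chapter 5], and the result is an input to the recent solution of the Mumford–Shah conjecture [Dea].

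The proof in [DFG] linearizes a coupled system for the function and the crack by compactness. It then needs a spectral decomposition for a non-diagonalizable Ventsel problem, a separate identity to remove a slow mode, a three annuli lemma, and a second linearization with an iteration.

### What is new

The contribution is the proof, which uses none of those steps. Its main observation is that **the curvature obeys a scalar nonlocal maximum principle** (Lemmas 3 and 4). The proof of Theorem 2 uses no Mumford–Shah regularity theory. Theorem 1 follows from it through David's theorem, as in [DFG].

Lemma 1 is a local form of Léger's formula [L], which we reprove. Lemma 2 is a Plemelj-type computation. Power barriers for nonlocal operators and the Phragmén–Lindelöf use of a singular barrier are standard devices. The idea that inner variations moving the tip exclude spirals comes from [AM, DFG].

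Our statements correct two points in [DFG]. The range $[0,r/8]$ printed there for $\psi$ should read $[-r/8,r/8]$. Also, [DFG, Theorem 2.1] states the curvature bound for critical points with a constant independent of the energy. The Appendix, which is not needed for the theorems, shows that no such constant exists. For minimizers $E\le2\pi$, so all constants are universal.

## 2. An equation for the crack alone

In Sections 2–4, $(u,K)$ is a critical point satisfying (2), with $\varepsilon\le1/100$ to be fixed. Constants $C$ are universal and independent of $\varepsilon$.

Since $\tau'=ik\tau$, integration by parts gives, for $0\le s<t$,
$$\gamma(t)-\gamma(s)=(t-s)\tau(t)-i\int_s^t(\sigma-s)k(\sigma)\tau(\sigma)\,d\sigma.\tag{4}$$
Hence, by (2),
$$|\gamma(t)-\gamma(s)|\ge(1-\varepsilon)|t-s|.\tag{5}$$

It is convenient to work with an infinite curve. Multiply $k$ by a smooth cutoff with values in $[0,1]$ that equals $1$ on $[0,9/10]$ and vanishes near $[1,\infty)$. From now on, $\gamma:[0,\infty)\to\mathbb C$ is the curve with this curvature that agrees with the original curve on $[0,9/10]$. It still satisfies (2), (4) and (5), and it suffices to estimate its curvature. The set $K$ is unchanged.

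Put $H=(u_x-iu_y)^2$.

**Lemma 1 (Léger's formula).** *There is a holomorphic function $h$ on $B_{4/5}$, with $|h|\le CE$, such that*
$$2\pi H(z)=h(z)-\int_0^\infty\frac{ds}{(\gamma(s)-z)^2}\qquad(z\in B_{4/5}\setminus K).$$

*Proof.* Let $\mu$ be length measure on $K$. With $\eta$ regarded as complex valued, (1) reads
$$\operatorname{Re}\Big[-2\int H\,\bar\partial\eta+\int(\partial\eta+\bar\tau^2\bar\partial\eta)\,d\mu\Big]=0 .$$
Applying this to $\eta$ and $i\eta$ gives $\bar\partial(2H-\bar\tau^2\mu)=\partial\mu$ as distributions in the whole of $B_1$.

Let $G=\frac1{\pi z}*\mu$, so that $\bar\partial G=\mu$. By Weyl's lemma,
$$h_0:=\pi\,(2H-\bar\tau^2\mu-\partial G)$$
is holomorphic in $B_1$. Each of $H,\mu,G$ has mass at most $CE$ in $B_1$. Testing $h_0$ against a fixed radial mollifier and using the mean value property gives $|h_0|\le CE$ on $B_{4/5}$.

Off $K$, the definition of $h_0$ says that $2\pi H=h_0-\int(\zeta-z)^{-2}d\mu(\zeta)$. The old and new curves differ only for $s\ge9/10$, where both have modulus at least $0.99\,s$. Exchanging them therefore changes the integral by a function that is holomorphic and bounded by $C$ on $B_{4/5}$. ∎

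**Lemma 2.** *For $0<t<4/5$,*
$$N(t):=\mathrm{p.v.}\!\int_0^\infty\operatorname{Im}\frac{\tau(t)^2}{(\gamma(s)-\gamma(t))^2}\,ds=\operatorname{Im}\big(\tau(t)^2h(\gamma(t))\big).\tag{6}$$

*Proof.* Fix $t$; the $O$-terms in this proof may depend on $t$ and $\gamma$. Put $\kappa=k(t)$ and $\zeta(x)=(\gamma(t+x)-\gamma(t))/\tau(t)$.

By the Neumann condition, $\tau(u_x-iu_y)$ is real on each side of $K$, and so is $\tau^2H$. Lemma 1 at $z=\gamma(t)+iy\tau(t)$ therefore gives
$$\lim_{y\downarrow0}\ \operatorname{Im}\int_{-t}^\infty\frac{dx}{(\zeta(x)-iy)^2}=\operatorname{Im}\big(\tau(t)^2h(\gamma(t))\big).$$
Fix a small $a>0$. On $|x|>a$ we may pass to the limit under the integral, by (5). It remains to show that $|x|<a$ contributes $O(a)$.

We have $\zeta=x+\frac i2\kappa x^2+O(|x|^3)$. Hence $1=(1-i\kappa\zeta)\zeta'+O(x^2)$ and $|\zeta-iy|\ge|x|/2$. Up to an error $O(a)$, uniform in $y$, the contribution is
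$$\operatorname{Im}\int_{-a}^a\frac{(1-i\kappa\zeta)\zeta'}{(\zeta-iy)^2}\,dx=\Big[-\operatorname{Im}\frac{1+\kappa y}{\zeta-iy}-\kappa\log|\zeta-iy|\Big]_{x=-a}^{x=a}.$$
At $y=0$, the expression in brackets equals $\kappa/2-\kappa\log a+O(a)$ at both endpoints. The difference is $O(a)$. ∎

From here on, the proof of Theorem 2 uses only (2), (6) and the bound on $h$.

## 3. The equation for the curvature

We will see that the linear part of $N'$ is $\mathcal Lk$, where
$$\mathcal Lf(t)=\frac{f(t)}t+\mathrm{p.v.}\!\int_0^\infty\big(f(t)-f(\sigma)\big)J(t,\sigma)\,d\sigma,\qquad J(t,\sigma)=\frac1{(t-\sigma)^2}-\frac{t+2\sigma}{t^3}\mathbf 1_{\sigma<t}.$$
The kernel is positive, because for $\sigma<t$
$$J(t,\sigma)=\frac{\sigma^2(3t-2\sigma)}{t^3(t-\sigma)^2}.$$

A *barrier* is a function $\phi(t)=At^{1/3}+Bt^{-4/3}$ with $A,B\ge0$.

**Lemma 3 (maximum principle).** *Let $f$ be smooth on $(0,\infty)$, with $|f|\le\phi$ for a barrier $\phi$. At any point $t$ where $|f(t)|=\phi(t)$,*
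$$|\mathcal Lf(t)|\ge\frac{\phi(t)}{5t}.$$

*Proof.* We may assume $f(t)=\phi(t)$. Since $J>0$, we have $\mathcal Lf(t)\ge\mathcal L\phi(t)$. So it suffices to compute $\mathcal L$ on powers.

Let $p\in(-3,1)$ be a non-integer. By scaling, $\mathcal Lt^p=m(p)\,t^{p-1}$. For $0<x<1$,
$$(1-x)^{-2}=\sum_{n\ge1}nx^{n-1},\qquad J(1,x)=\sum_{n\ge3}nx^{n-1}.$$
Substituting $\sigma=1/x$ on $\sigma>1$, we get
$$\begin{aligned}m(p)&=1+\int_0^1\Big[(1-x^{-p})(1+2x)+(2-x^p-x^{-p})\sum_{n\ge3}nx^{n-1}\Big]dx\\&=1+\frac p{p-1}+\frac p{p-2}+\sum_{n\ge3}\Big(\frac p{p+n}+\frac p{p-n}\Big)\\&=p\Big(\pi\cot\pi p-\frac1{p+1}-\frac1{p+2}\Big).\end{aligned}$$
Termwise integration is allowed because $2-x^p-x^{-p}\le0$. In particular,
$$m(\tfrac13)=\tfrac13\big(\tfrac\pi{\sqrt3}-\tfrac{33}{28}\big)>\tfrac15,\qquad m(-\tfrac43)=\tfrac43\big(\tfrac\pi{\sqrt3}-\tfrac32\big)>\tfrac15 .$$
Hence $\mathcal L\phi(t)\ge\phi(t)/(5t)$. ∎

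**Lemma 4.** *There is a universal $C_1\ge1$ such that, if $|k|\le\phi$ on $(0,\infty)$ for a barrier $\phi$, then*
$$|\mathcal Lk(t)|\le C_1(\varepsilon+Et)\frac{\phi(t)}t+C_1E\qquad(0<t\le3/4).$$

*Proof.* By Cauchy's estimate, $|h|+|h'|\le CE$ on $\overline B_{3/4}$. Differentiating the right side of (6) gives $|N'(t)|\le CE(1+|k(t)|)$. It therefore suffices to prove
$$|N'(t)-\mathcal Lk(t)|\le C\varepsilon\,\phi(t)/t.\tag{7}$$

*Step 1: the derivative of $N$.* Write $\langle f\rangle_s=\frac1{s-t}\int_t^sf(\sigma)\,d\sigma$ and $\omega(\sigma)=\theta(\sigma)-\theta(t)$. Put
$$Q(t,s)=\frac{\gamma(s)-\gamma(t)}{(s-t)\tau(t)}=\langle e^{i\omega}\rangle_s .$$
Then $\frac12\le|Q|\le1$ by (5), and
$$N(t)=\mathrm{p.v.}\!\int_{-t}^\infty\operatorname{Im}\big(Q(t,t+x)^{-2}\big)\frac{dx}{x^2}.$$
Moreover,
$$(\partial_t+\partial_s)Q=\frac{\tau(s)-\tau(t)}{(s-t)\tau(t)}-ik(t)Q=i\big\langle e^{i\omega}(k-k(t))\big\rangle_s .$$

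We may differentiate $N$ under the integral sign. Near $x=0$, the sum of the integrands at $x$ and $-x$ is smooth, since $Q$ is smooth and equals $1$ on the diagonal. Elsewhere, the middle expression above is bounded in $s$, locally uniformly in $t>0$. With $c=\operatorname{Re}\big(Q(t,s)^{-3}e^{i\omega(\sigma)}\big)$, we obtain
$$N'(t)=2\,\mathrm{p.v.}\!\int_0^\infty\frac{\langle c\,(k(t)-k)\rangle_s}{(s-t)^2}\,ds+\frac{\operatorname{Im}\big(Q(t,0)^{-2}\big)}{t^2}.\tag{8}$$

*Step 2: the same form for $\mathcal L$.* We claim that
$$\mathcal Lk(t)=2\,\mathrm{p.v.}\!\int_0^\infty\frac{\langle k(t)-k\rangle_s}{(s-t)^2}\,ds+\frac2{t^3}\int_0^t\sigma k(\sigma)\,d\sigma.\tag{9}$$
By Fubini, the first term restricted to $|s-t|>a$ equals
$$\int_0^\infty\big(k(t)-k(\sigma)\big)\Big[\frac1{\max(a,|t-\sigma|)^2}-\frac{\mathbf 1_{\sigma<t}}{t^2}\Big]d\sigma ,$$
and the range $|\sigma-t|<a$ contributes $o(1)$ as $a\to0$. The second term equals
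$$\frac{k(t)}t-\int_0^t\big(k(t)-k(\sigma)\big)\frac{2\sigma}{t^3}\,d\sigma.$$
Adding the two gives (9).

*Step 3: comparison of (8) and (9).* By (2), $|\omega|\le\ell:=\varepsilon|\log(s/t)|$ between $t$ and $s$. If $\ell\le1$, then $\cos\ell\le|Q|\le1$ and $|\arg Q|\le\ell$. Therefore
$$c=|Q|^{-3}\cos(\omega-3\arg Q)=1+O(\ell^2).$$
For $\ell>1$ the same estimate holds because $|c|\le8$.

Next, (4) gives $Q(t,0)=1-iq$, where $q=\frac1t\int_0^t\sigma ke^{i\omega}d\sigma$ and $|q|\le\varepsilon$. Hence
$$\operatorname{Im}\big(Q(t,0)^{-2}\big)=2\operatorname{Re}q+O(\varepsilon|q|).$$
Using also $|e^{i\omega(\sigma)}-1|\le\varepsilon\log(t/\sigma)$ for $\sigma<t$, we find
$$|N'(t)-\mathcal Lk(t)|\le C\varepsilon\int_0^\infty\frac{\log^2(s/t)}{(s-t)^2}\big(\phi(t)+\langle\phi\rangle_s\big)ds+\frac{C\varepsilon}{t^3}\int_0^t\sigma\phi(\sigma)\Big(1+\log\frac t\sigma\Big)d\sigma .$$
The right side is linear in $\phi$. For $\phi=t^p$ with $-2<p<1$, both integrals converge, and by scaling the right side equals $C_p\,\varepsilon\,t^{p-1}$. Taking $p=\frac13$ and $p=-\frac43$ proves (7). ∎

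## 4. Proof of Theorem 2

**Decay.** Fix $\varepsilon=\min\{\frac1{100},\frac1{20C_1}\}$ and put $t_0=\frac1{20C_1E}$. For $\delta>0$, let
$$A=\sup_{t>0}\frac{|k(t)|}{t^{1/3}+\delta t^{-4/3}},\qquad\phi(t)=A\big(t^{1/3}+\delta t^{-4/3}\big).$$
By (2), the quotient tends to $0$ as $t\to0$ and as $t\to\infty$. So $A$ is finite and is attained at some $t$.

If $t\ge t_0$, then (2) gives $A\le\varepsilon t_0^{-4/3}$. If $t<t_0$, Lemmas 3 and 4 give
$$\frac{\phi(t)}{5t}\le|\mathcal Lk(t)|\le\frac{\phi(t)}{10t}+C_1E,$$
so that $A\le10C_1Et^{2/3}\le10C_1E$.

In both cases $A\le CE^{4/3}$, independently of $\delta$. Letting $\delta\to0$ yields
$$|k(t)|\le CE^{4/3}t^{1/3}\qquad(t>0).\tag{10}$$

**Hölder continuity.** We use the standard interior estimate for the half-Laplacian [RS, Proposition 2.3]. Write $\Lambda w(t)=\mathrm{p.v.}\int_{\mathbb R}\frac{w(t)-w(\sigma)}{(t-\sigma)^2}d\sigma$. For $w\in C_c^\infty(\mathbb R)$ and bounded intervals $I'\Subset I$,
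$$\|w\|_{C^{1/3}(I')}\le C_{I,I'}\big(\|w\|_{L^\infty(\mathbb R)}+\|\Lambda w\|_{L^\infty(I)}\big).$$

Let $0<r\le2/3$ and $k_r(t)=r^{-1/3}k(rt)$. Write $C_E$ for constants depending only on $E$. By (10) and Lemma 4, $|k_r|\le C_Et^{1/3}$ everywhere and $|\mathcal Lk_r|\le C_E$ on $I=(\frac78,\frac98)$.

Put $w=\chi k_r$, where $\chi\in C_c^\infty((0,\infty))$ is a fixed cutoff equal to $1$ on $[\frac12,2]$. On $I$, the singular parts of $\Lambda w$ and $\mathcal Lk_r$ coincide, and the bound on $k_r$ gives $|\Lambda w-\mathcal Lk_r|\le C_E$. The interior estimate with $I'=[\frac{15}{16},1]$ now gives
$$|k(r)-k(s)|\le C_E|r-s|^{1/3}\qquad(\tfrac{15}{16}r\le s\le r).$$
For $s<\frac{15}{16}r$, the same inequality follows from (10). ∎

*Remark.* The proof works with $1/3$ replaced by any positive exponent below the first positive zero $p_*\approx0.389$ of $m$, with constants adjusted accordingly. Under the substitution $\nu=p+\frac32$, the equation $\pi\cot\pi p=\frac1{p+1}+\frac1{p+2}$ becomes the eigenvalue equation of [DFG, §6].

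## 5. Proof of Theorem 1

By scaling, take $x_0=0$ and $r=1$. Let $K=\overline{S_u}\cap B_1$. We use three known facts about minimizers in $B_1$. None of them excludes a spiral at the tip.

**(a) Basic properties** [AFP2; DF, Chapter 2]. We have $\mathcal H^1(K\setminus S_u)=0$. The energy in any disc of radius $\rho$ contained in $B_1$ is at most $2\pi\rho$. The Euler–Lagrange conditions of Section 1 hold.

**(b) Flat points** [D1, AFP1]. There are universal $\beta,c,C>0$ with the following property. If $0\in K$ and $K$ is within Hausdorff distance $\beta$ of a diameter, then $K\cap B_c$ is a smooth graph over that diameter, with $C^3$ norm at most $C$. This is $\varepsilon$-regularity followed by Schauder estimates.

**(c) David's theorem** [D2, Theorem 69.29]; see also [F, Theorem 3.7] and [DF, Corollary 4.1.2]. For every $\varepsilon'>0$, the following holds if $\varepsilon_*$ is small enough. Under the hypothesis of Theorem 1, there are $y_0\in B_{1/4}$ and a smooth function $\alpha$ with
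$$K\cap B_{1/2}(y_0)=\{y_0\}\cup\{y_0+\rho e^{i\alpha(\rho)}:0<\rho<\tfrac12\},\qquad\rho|\alpha'(\rho)|\le\varepsilon'.$$

*Position of the tip.* Take $\varepsilon'$ small. Then $|y_0|\le10\varepsilon_*$. Otherwise $K$ would contain points within $2\varepsilon_*$ of both $y_0+8\varepsilon_*$ and $y_0-8\varepsilon_*$, contradicting $\rho|\alpha'|\le\varepsilon'$.

*Applying Theorem 2.* Let $x\in K$ with $0<\rho=|x-y_0|\le2/5$. In $B_{\rho/4}(x)$, the set $K$ is $C\varepsilon'\rho$-close to a diameter. Rescale, apply (b), and interpolate between the $C^0$ and $C^3$ bounds. This gives
$$t|k(t)|\le\varepsilon'':=C(\varepsilon')^{1/3}$$
on $K\cap B_{2/5}(y_0)$, where $t$ is arclength from $y_0$.

For small $\varepsilon'$, Theorem 2 applies in $B_{2/5}(y_0)$ after rescaling, with $E\le2\pi$ by (a). Thus the initial subarc $\Gamma$ of length $4/15$ is $C^{2,1/3}$ up to $y_0$, and $|k|\le Ct^{1/3}$ on it. By (5), $\Gamma$ contains $K\cap B_{1/4}(y_0)$.

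*The graph.* The total turning of $\Gamma$ is at most
$$\int_0^1(\varepsilon''/t)^{1/2}(Ct^{1/3})^{1/2}\,dt\le C\sqrt{\varepsilon''}.$$
Also, $\Gamma$ starts within $10\varepsilon_*$ of $0$ and passes within $\varepsilon_*$ of $1/5$. Hence $|\tau-1|\le C(\sqrt{\varepsilon''}+\varepsilon_*)$ on $\Gamma$.

For small $\varepsilon'$ and $\varepsilon_*$, the arc $\Gamma-y_0$ is therefore the graph of a function $\psi$ on an interval containing $[0,1/4]$, with $\psi(0)=0$ and $|\psi'|\le1/2$. Since $\psi''=k(1+\psi'^2)^{3/2}$, we have $\psi\in C^{2,1/3}$ and $\psi''(0)=0$.

*From $K$ to $S_u$.* Suppose the two traces of $u$ agreed at a point $x\in\Gamma\setminus\{y_0\}$. Cutting $u$ off to that value in $B_\rho(x)$ would cost $O(\rho^2)$ in Dirichlet energy and save length at least $2\rho$. This contradicts minimality, so $x\in S_u$.

Finally, (a) and the Poincaré inequality on slit discs show that the mean oscillation of $u$ on $B_\rho(y_0)$ is $O(\sqrt\rho)$. So $y_0$ is a Lebesgue point of $u$, and $y_0\notin S_u$. ∎

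## Appendix. The constant in Theorem 2 must depend on the energy

**Proposition.** *For every $\varepsilon_0>0$, there are critical points in $B_1$ whose cracks satisfy $\sup(r|\alpha'|+r^2|\alpha''|)\le\varepsilon_0$ and whose curvatures are not uniformly bounded.*

*Proof.* We construct the conformal map onto the complement of the crack. Fix a small $\rho>0$ and a real polynomial $q$ with $\|q\|_{L^2(-2,2)}\le\rho/2$. Constants below do not depend on $q$.

*Step 1: a fixed point.* Let $v\in L^2(\mathbb R)$ be real, with $\|v\|_2\le\rho$. Let $V$ be the function in the Hardy space of the upper half-plane whose boundary values $w+iv$ have imaginary part $v$. Up to sign, $w$ is the Hilbert transform of $v$, so $\|w\|_2\le\rho$. Put
$$g(\zeta)=\int_0^\zeta\xi V\,d\xi,\qquad P(\zeta)=\int_0^\zeta\xi q\,d\xi,\qquad a=\operatorname{Re}g|_{\mathbb R},\qquad s(x)=\int_0^x2\xi e^{a}\,d\xi.$$
Cauchy–Schwarz and the bound $|V|\le C\rho(\operatorname{Im}\zeta)^{-1/2}$ give $|g|\le C\rho|\zeta|^{3/2}$.

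For $0<t\le2$, let $x_-(t)<0<x_+(t)$ be the two solutions of $s(x)=t$. Define
$$R(x)=\frac{s(x)}{x^2}e^{P(x)-2a(x)},\qquad k(t)=\frac{R(x_-(t))-R(x_+(t))}{2\pi t},\qquad Tv=2e^{a}\,(k\circ s)\,\mathbf 1_{(-1,1)} .$$
Expanding the exponentials on $[-2,2]$ gives $R=1+R_0+O(\rho^2|x|^3)$, where
$$R_0(x)=P(x)-2a(x)+\int_0^12\lambda a(\lambda x)\,d\lambda=x^2S(x),$$
$$S(x)=\int_0^1\big[\lambda q(\lambda x)-(\lambda+\lambda^3)w(\lambda x)\big]d\lambda.$$
We have $x_\pm(s(x))=\pm|x|+O(\rho|x|^{5/2})$. By Cauchy–Schwarz,
$$|R_0(x)-R_0(x')|\le C\rho\max(|x|,|x'|)\,|x-x'|^{1/2}.$$
It follows that $t|k(t)|\le C\rho$ and
$$Tv(x)=\tfrac1\pi\big(S(-|x|)-S(|x|)\big)+O(\rho^{3/2})\qquad(0<|x|<1).\tag{11}$$

By Minkowski's inequality, $\|S\|_{L^2(-1,1)}\le(\frac13+\frac23+\frac27)\rho=\frac97\rho$. So, for small $\rho$,
$$\|Tv\|_2\le\tfrac{18}{7\pi}\rho+C\rho^{3/2}\le\rho.$$
Weak convergence of $v$ implies locally uniform convergence of $a$, hence pointwise and weak convergence of $Tv$. The Schauder–Tychonoff theorem gives a fixed point $v=Tv$.

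On the set $\{0<s<3/4\}$, if $a$ is locally $C^{j,1/2}$, then so is $v=Tv$. By Privalov's theorem so is $w$, and then $a$ is locally $C^{j+1,1/2}$. Thus $k$ is smooth on $(0,3/4)$.

*Step 2: the critical point.* Let $\gamma$ be the unit-speed curve with curvature $k$, $\gamma(0)=0$ and $\tau(0)=1$. This makes sense because $|k|\le C\rho t^{-1/4}$. Let $K$ be the part of $\gamma$ in $B_{1/2}$. By (4) and (3), it has a polar form with $r|\alpha'|+r^2|\alpha''|\le C\rho\le\varepsilon_0$.

Put $\Phi(\zeta)=\int_0^\zeta2\xi e^{g}\,d\xi$. The equation $v=Tv$ says that $(\operatorname{Im}g)'=(k\circ s)\,s'$, so $\Phi=\gamma\circ s$ on $[-1,1]$. On the upper unit semicircle, $\Phi=\zeta^2+O(\rho)$. By the argument principle, each point of $B_{1/2}\setminus K$ has exactly one preimage $\zeta$ in the upper unit half-disc. Define
$$u(\Phi(\zeta))=\sqrt{2/\pi}\,\operatorname{Re}\int_0^\zeta e^{P/2}\,d\xi,\qquad\text{so that}\qquad H=\frac{e^{P-2g}}{2\pi\zeta^2}.$$
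Then $u$ is harmonic, has finite energy, satisfies the Neumann condition, and jumps at every point of $K\setminus\{0\}$.

The definition of $k$ now reads $k=|\nabla u^{\rm right}|^2-|\nabla u^{\rm left}|^2$. So when (1) is integrated by parts outside a small disc $B_r$, the terms along $K$ cancel. What remains is
$$\operatorname{Re}\int_{\partial B_r}H\frac z{|z|}\,\eta\,d\mathcal H^1-\operatorname{Re}(\bar\tau\eta)\big|_{K\cap\partial B_r}.$$
This tends to $0$ as $r\to0$, because $2\pi zH\to1$ and $\tau\to1$. Hence $(u,K)$ is a critical point in $B_{1/2}$, which can be rescaled to $B_1$.

*Step 3: large curvature.* Choose polynomials $q_n$ with
$$\big\|q_n-\tfrac\rho4\sqrt n\,\mathbf 1_{(0,1/n)}\big\|_{L^2(-2,2)}\to0.$$
Suppose the resulting curvatures were uniformly bounded. Then the $v_n$ would be uniformly bounded on $(-\frac12,\frac12)$, so $n^{-1/2}v_n(\cdot/n)\rightharpoonup0$ in $L^2(\mathbb R)$. The Hilbert transform commutes with dilations, so also $n^{-1/2}w_n(\cdot/n)\rightharpoonup0$. Then (11) gives
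$$n^{-1/2}v_n(1/n)\to-\frac{\rho}{8\pi},$$
which contradicts the uniform bound on $v_n$. ∎
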